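\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\U}{{\rm U}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\E}{{\rm E}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gsm}{\mathfrak{g}_{\rm SM}}
\newcommand{\GSM}{G_{\rm SM}}
\newcommand{\GPS}{G_{\rm PS}}
\newcommand{\Ex}{\Lambda}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\maps}{\colon}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{The Rigidity of Grand Unified Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
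\maketitle

\begin{abstract}
Baez and Huerta showed that the $\SU(5)$ theory and the Pati--Salam model fit
together inside $\Spin(10)$, where they intersect in the true gauge group of the
Standard Model. We prove a converse. Suppose a compact simple group extends both
theories compatibly, and has an anomaly-free representation, of any size, whose
chiral part is $n$ generations. Unless 12 divides $n$, the group is $\Spin(10)$
or $\E_6$, and the two theories sit inside it just as Baez and Huerta describe.
For every multiple of 12 this fails. We also show that a virtual representation
of the Standard Model group extends to both theories precisely when it extends
to $\Spin(10)$. Finally, assuming neither theory, we find every embedding in
$\SU(N)$ that can give the observed chirality when $N \le 12$, and for all $N$
when color has Dynkin index at most 2. The recent $\SU(12)$ embedding of
Agrawal, Nee and Reig is the unique smallest one avoiding $\SU(5)$. Up to
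trivial summands, it is also the only one of index at most 3 that changes the
$\SU(5)$ relations among the coupling constants.
\end{abstract}

\section{Introduction} \label{sec:intro}

One generation of quarks and leptons is a 16-dimensional representation of
\[ \GSM = \U(1) \times \SU(2) \times \SU(3), \]
and at first sight not a very attractive one. Grand unification tries to
account for it by restricting a simpler representation of a larger group. Two
classic attempts are the $\SU(5)$ theory of Georgi and Glashow \cite{GG} and the
model of Pati and Salam \cite{PS}, whose group is
\[ \GPS = \SU(2) \times \SU(2) \times \SU(4) \cong \Spin(4) \times \Spin(6). \]
Baez and Huerta \cite[Theorems 7 and 9]{BH} explained how these are related.
There is a commutative square
\[
\xymatrix{
\GSM \ar[r]^\phi \ar[d]_\theta & \SU(5) \ar[d]^\psi \\
\GPS \ar[r]^-\eta & \Spin(10)
}
\]
compatible with the actions of all four groups on the fermions, and the images
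of $\psi$ and $\eta$ meet exactly in the image $\GSM/\Z_6$ of $\GSM$.

That theorem concerns one group, one embedding and one representation, all
chosen in advance. How much of the pattern is due to these choices? Experiment
does not hand us the fermion representation $V$. Self-dual summands may be too
heavy to see, so all we really know is the difference $V - V^*$. This leaves
infinitely many groups to try, with many embeddings and infinitely many
representations for each.

Our main result is that the square is forced anyway. Replace its lower right
corner by any compact simple group, and allow any anomaly-free representation
with the chirality of three generations. Then the group must be $\Spin(10)$ or
$\E_6$, and the images of $\SU(5)$ and $\GPS$ must generate a copy of
$\Spin(10)$, in which they are placed as above.

The source of this rigidity is that the character of a generation minus that of
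its dual is a product of five simple factors. We recall this in
Section~\ref{sec:sm}. In Section~\ref{sec:guts} we test each simple group
against this product, without yet assuming that it contains $\SU(5)$ or $\GPS$.
We then ask which representations these two groups have in common. In
Section~\ref{sec:conclusion} we put the answers together. The results come in
this order:

\begin{itemize}
\item Section \ref{sec:spin}, Theorem \ref{thm:spin}: among spin groups only
$\Spin(10)$ works, with only the usual embedding.
\item Section \ref{sec:e6}, Theorem \ref{thm:e6}: only the usual embedding in
$\E_6$ works.
\item Section \ref{sec:level}, Theorem \ref{thm:level}: for every $N$, the
embeddings in $\SU(N)$ of color level at most 2, and those of level 3 with
nonstandard couplings.
\item Section \ref{sec:small}, Theorem \ref{thm:small}: the embeddings in
$\SU(N)$ for $N \le 12$.
\item Section \ref{sec:compat}, Theorem \ref{thm:ring}: the virtual
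representations common to $\SU(5)$ and $\GPS$ are those coming from $\Spin(10)$.
\item Section \ref{sec:conclusion}, Theorem \ref{thm:main}: the square can be
completed only by $\Spin(10)$ and $\E_6$, unless the number of generations is a
multiple of 12.
\end{itemize}

Theorem \ref{thm:main} covers all simple groups. The classification that does
not assume the square is incomplete: for $N \ge 13$ it leaves open the levels
above 3, and for $N \ge 15$ also level 3 with the standard couplings.

\subsection{Guide to Earlier Work}

For the physics, and for any notation not explained here, see \cite{BH}. We use
basic facts on representation rings from Br\"ocker and tom Dieck \cite{BtD}, and
on subalgebras and branching rules from Dynkin \cite{Dynkin} and Slansky
\cite{Slansky}.

The intersection theorem has several descendants. Krasnov \cite{Krasnov} recast
it in terms of spinors and complex structures. Todorov and Dubois-Violette
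\cite{TDV}, and then Baez and Schwahn \cite{BS}, obtained $\GSM/\Z_6$ as an
intersection inside ${\rm F}_4$. Britto \cite{Britto} carried the approach of
\cite{BH} to the $\E_6$ theory of G\"ursey, Ramond and Sikivie \cite{GRS}. In
each case the large group is given beforehand.

Others have let the group vary. Allanach, Gripaios and Tooby-Smith \cite{AGT}
listed by computer the anomaly-free semisimple extensions acting on a fixed set
of 48 fermions. The weaker demand that only $V - V^*$ be right is the one used
by Georgi \cite{Georgi}. Fonseca \cite{Fonseca} explored it by scanning groups
and representations of bounded size. His scans point to the conclusions of our
Theorems \ref{thm:spin} and \ref{thm:e6}, and every simple theory he found had
the branching rules of an embedding through $\SU(5)$.

The closest work is that of Agrawal, Nee and Reig \cite{ANR}. They discovered an
$\SU(12)$ theory that does not pass through $\SU(5)$, and which those scans had
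missed. For anomaly-free theories with three generations, they classify the
embeddings when the fermions are tensors with at most two indices. For arbitrary
fermions they derive general constraints, which show that a certain ratio of
Dynkin indices, the one governing the axion--photon coupling, is $8/3$ or $2/3$
unless the group is $\SU(N)$ with $N > 37$.

Their constraints reach the groups treated in our Theorems \ref{thm:spin},
\ref{thm:e6} and \ref{thm:small}, and we claim no priority for the idea of
testing an embedding independently of the representation. We prove the first two
of these theorems because we need them. The contributions of this paper are
Theorems \ref{thm:ring} and \ref{thm:main}; Theorem \ref{thm:level}, which
bounds neither $N$ nor the representation; and Theorem \ref{thm:small}, which
determines the embedding for any number of generations and with no condition on
anomalies.

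\section{The Standard Model} \label{sec:sm}

\subsection{Weights} \label{sec:weights}

The two maps out of $\GSM$ in the square are
\begin{align*}
\phi(\alpha,g,h) &= \diag(\alpha^3 g, \alpha^{-2} h), \\
\theta(\alpha,g,h) &= \big(g, \; \diag(\alpha^3,\alpha^{-3}), \;
\diag(\alpha h, \alpha^{-3})\big).
\end{align*}
The other two lift the inclusions of $\SU(5)$ and $\SO(4) \times \SO(6)$ in
$\SO(10)$.

We describe a point $X$ of the complexified Cartan subalgebra of $\gsm$ by a
coordinate $y$ for $\U(1)$, eigenvalues $\pm b$ for $\SU(2)$, and eigenvalues
$a_1,a_2,a_3$ with sum zero for $\SU(3)$. An irrep is written $(R,L)_h$, where
$R$ is the color representation, $L$ is the weak one, and $\uu(1)$ acts with
weight $hy$. We call the real number $h$ the {\bf charge}. It is three times the
hypercharge of \cite{BH}. For example, $\C^5 = (3,1)_{-2} \oplus (1,2)_3$ has
weights
\[ x_i = a_i - 2y \quad (i = 1,2,3), \qquad x_4 = 3y + b, \qquad x_5 = 3y - b, \]
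whose only linear relation is that their sum vanishes.

It pays to name three invariants:
\[ c = \tfrac12 (a_1^2 + a_2^2 + a_3^2), \qquad s = a_1a_2a_3, \qquad
m = x_4x_5 = 9y^2 - b^2 . \]
Since $a_i^3 = ca_i + s$, the sums $\sum a_i^r$ for $r = 2,\dots,7$ are
\begin{equation} \label{eq:powers}
2c, \quad 3s, \quad 2c^2, \quad 5cs, \quad 2c^3 + 3s^2, \quad 7c^2s .
\end{equation}
We also need
\[ q = \sum x_i^2 = 2c + 48y^2 - 2m, \qquad
e_5 = \prod x_i = m(s + 2yc - 8y^3). \]

\subsection{Chirality} \label{sec:chirality}

A {\bf virtual representation} is a formal difference of representations. We
identify it with its character, an entire function of $X$. Thus
$V^*(X) = V(-X)$. We also write $V^{(j)}(X) = V(jX)$, which is again a virtual
representation. The {\bf chirality} of $V$ is $V - V^*$.

The left-handed particles and antiparticles of one generation form
$S^+ = \Ex^{\rm ev}\C^5$, whose dual is $S^- = \Ex^{\rm odd}\C^5$. These are the
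restrictions of the two half-spinor representations of $\Spin(10)$. With
$z_i = \exp x_i$, the chirality of a generation is therefore
\begin{equation} \label{eq:chi}
\chi = \prod_{i=1}^5 (1 - z_i) = -\prod_{i=1}^5 2\sinh\frac{x_i}{2}
= -e_5\Big(1 + \frac{q}{24} + \cdots\Big).
\end{equation}
Topologists know this product as the Euler class of $\C^5$ in $K$-theory
\cite{ABS}.

\section{Grand Unified Theories} \label{sec:guts}

By a {\bf GUT with $n$ generations}, where $n \ge 1$, we mean a simply connected
compact simple Lie group $G$, a Lie algebra homomorphism $f \maps \gsm \to \g$,
and a finite-dimensional representation $V$ of $G$, such that
\[ V - V^* = n\chi \]
after restriction along $f$. We do not require $f$ to come from a group
homomorphism, so charges need not even be rational. The GUT is
{\bf anomaly-free} if $\tr_V(X^3) = 0$ for all $X \in \g$. We shall not assume
this until Section~\ref{sec:conclusion}.

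Three things follow at once. First, $f$ is injective. Otherwise its kernel would
contain a nonzero vector of the Cartan subalgebra, and $e_5$ would be constant
in that direction, although its factors span all linear forms. Second, $G$ has a
representation that is not self-dual. Having rank at least 4, it must be
$\SU(N)$ with $N \ge 5$, or $\Spin(2r)$ with $r \ge 5$ odd, or $\E_6$. Third,
each Taylor coefficient of a character is an invariant polynomial. So by
(\ref{eq:chi}), both $e_5$ and $qe_5$ are restrictions of invariant polynomials
on $\g$.

Normalize the invariant quadratic form on $\g$ to take the value 2 on coroots.
Its restriction has the form $2k_3c + 2k_2b^2 + k_1y^2$. The positive integers
$k_3$ and $k_2$ are the Dynkin indices, or {\bf levels}, of color and weak
isospin. We say the {\bf couplings are standard} if this form is a multiple of
$q$. The three coupling constants are then related as in the $\SU(5)$ theory.

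\subsection{The Spin($2r$) Theories} \label{sec:spin}

The spinors of a large spin group hold many generations, but also their duals.
Could a cleverer representation, or a cleverer embedding, do better?

\begin{thm} \label{thm:spin}
If $(\Spin(2r),f,V)$ is a GUT, then $r = 5$, and up to an automorphism of
$\so(10)$, $f$ is the derivative of $\psi\phi$.
\end{thm}

\emph{Proof.} The representation ring of $\Spin(2r)$ is generated by the
exterior powers of the vector representation, which are self-dual, and the two
half-spinor representations, which are dual to each other as $r$ is odd. So
$V - V^*$ is divisible by the difference of the half-spinor characters. That
difference is $\prod_{j=1}^r 2\sinh(t_j/2)$, where $\pm t_j$ are the weights of
the vector representation.

Restrict along $f$ and take the terms of lowest degree. We find that
$t_1 \cdots t_r$ divides $e_5$. Hence $r = 5$, and after reordering,
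$t_j = n_jx_j$ with $n_j \ne 0$. For each $j$ there is a root $x_j - x_i$ of
$\gsm$. The weight $n_jx_j$ takes the value $n_j$ on its coroot, so $n_j$ is an
integer. If $|n_j| \ge 2$, the string of weights from $n_jx_j$ to $n_jx_i$
contains a weight proportional to none of $x_1,\dots,x_5$, which is impossible.
So the vector representation restricts to $\C^5 \oplus \C^{5*}$. Real orthogonal
representations with equal characters are orthogonally equivalent, so $f$ is
conjugate under ${\rm O}(10)$ to the derivative of $\psi\phi$. \qed

\subsection{The $\E_6$ Theory} \label{sec:e6}

The group $\E_6$ contains $\Spin(10)$, and its 27-dimensional representation
restricts to $S^+ \oplus \C^{10} \oplus \C$. So it gives a GUT, whose embedding
we call the usual one.

To see that there is no other, we need two standard facts. The ring of invariant
polynomials on $\e_6$ has generators of degrees $2,5,6,8,9,12$ \cite{Humphreys}.
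And the root subalgebras of type $A_2$ are all conjugate, each being the first
summand of a subalgebra $\su(3) \oplus \su(3) \oplus \su(3)$ whose other two
summands form its centralizer and also have level 1 \cite{Dynkin,Slansky}. If
$a$, $l$, $r$ denote the triples of eigenvalues in these summands, the
27-dimensional representation has weights
\begin{equation} \label{eq:27}
a_i + l_j, \qquad -a_i - r_j, \qquad r_j - l_i \qquad (1 \le i,j \le 3).
\end{equation}

\begin{thm} \label{thm:e6}
If $(\E_6,f,V)$ is a GUT, then up to an automorphism of $\e_6$, $f$ is the usual
embedding.
\end{thm}

\emph{Proof.} Let $I_2$ and $I_5$ be the basic invariants of degrees 2 and 5.
Every invariant of degree 5 is a multiple of $I_5$, and every one of degree 7 is
a multiple of $I_2I_5$. So $I_5$ restricts to a nonzero multiple of $e_5$, and
$I_2$ to a multiple of $q$. In particular $k_2 = k_3$.

The subalgebra $f(\su(2) \oplus \su(3))$ commutes with the nonzero subalgebra
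$f(\uu(1))$. So up to conjugacy it lies in the subalgebra generated by five of
the six simple roots, which has type $D_5$, $A_5$, $A_4 + A_1$ or
$A_2 + A_2 + A_1$. We claim that $f(\su(3))$ is a root subalgebra.
\begin{itemize}
\item In $D_5$, the only alternative is that color acts on $\R^{10}$ as
$8 + 1 + 1$. This leaves no room for $\su(2)$.
\item In $A_5$, the only alternative leaving room for $\su(2)$ is that $\C^6$ is
$(3,2)$ or its dual. Then $(k_3,k_2) = (2,3)$.
\item In $A_4 + A_1$ there is no alternative.
\item In $A_2 + A_2 + A_1$, the only alternative is that color maps onto both
copies of $A_2$. Then $(k_3,k_2) = (2,1)$.
\end{itemize}
Since $k_2 = k_3$, the claim follows, and both levels equal 1.

The maps $(a,l,r) \mapsto (-a,-l,-r)$ and $(a,l,r) \mapsto (a,r,l)$ are
isometries carrying the list (\ref{eq:27}) to its negative. They thus preserve
the roots, which are the shortest nonzero differences of these weights, and so
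they lift to automorphisms of $\e_6$. Using them and inner automorphisms, we may
assume that $f$ is the identity from $\su(3)$ to the first summand, includes
$\su(2)$ as a block in the second, and sends $\uu(1)$ to diagonal matrices.
Setting $y = 1$, we then have $l = (g + b, g - b, -2g)$, and $f$ is determined
by the constants $g, r_1, r_2, r_3$.

The sum of the fifth powers of (\ref{eq:27}) must be $\alpha e_5$ for some
$\alpha$. By (\ref{eq:powers}), the coefficients of $s$ and $c$ give
\begin{align*}
30\big(6g^2 + 2b^2 - \textstyle\sum r_j^2\big) &= \alpha(9 - b^2), \\
20\big(6gb^2 - 6g^3 - \textstyle\sum r_j^3\big) &= 2\alpha(9 - b^2).
\end{align*}
So $\alpha = -60$, $g = 1$, $\sum r_j^2 = 24$ and $\sum r_j^3 = 48$. As
$\sum r_j = 0$, the triple $r$ is $(4,-2,-2)$ in some order. Thus there is only
one $f$ up to automorphism, and it must be the usual one. \qed

\subsection{The SU($N$) Theories} \label{sec:sun}

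Up to conjugacy, an embedding in $\su(N)$ is given by the representation $W$ of
$\gsm$ on $\C^N$. Replacing $W$ by $W^*$ changes it by an automorphism. We call
$W$ {\bf viable} if it belongs to some GUT. Besides $\C^5$, there is the example
of Agrawal, Nee and Reig \cite{ANR}:
\[ W_{12} = (3,1)_1 \oplus (3,1)_1 \oplus (\bar 3,1)_{-1} \oplus (1,2)_0
\oplus (1,1)_{-3} . \]
Its levels are $k_3 = 3$ and $k_2 = 1$, so it does not come from $\SU(5)$.

How can we rule out a given $W$ without knowing $V$? There are two ways. One is
to look near the identity. Write $p_r = \tr_W(X^r)$, so that $p_1 = 0$ and $p_2$
is the quadratic form defining the levels.

\begin{lem} \label{lem:taylor}
If $W$ is viable, there are constants with $\alpha \ne 0$ such that
\begin{align}
p_5 &= \alpha e_5 + \beta p_2p_3, \label{eq:five} \\
e_5(q - \kappa p_2) &= \gamma p_7 + p_3(\delta p_4 + \epsilon p_2^2).
\label{eq:seven}
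\end{align}
\end{lem}

\emph{Proof.} The invariants of $\su(N)$ are polynomials in traces of powers, so
$e_5$ is a linear combination of $p_5$ and $p_2p_3$. The form $p_2$ is
nondegenerate in four variables, hence irreducible, so it does not divide $e_5$.
The coefficient of $p_5$ is therefore nonzero, giving (\ref{eq:five}). Likewise
$qe_5$ is a combination of $p_7$, $p_2p_5$, $p_3p_4$ and $p_2^2p_3$. Eliminating
$p_5$ gives (\ref{eq:seven}). \qed

The other way is to look far from the identity. Characters of $\SU(N)$ see only
eigenvalues. So if $W$ is viable, it passes the {\bf eigenvalue test}: whenever
$\exp X$ and $\exp X'$ have the same eigenvalues on $W$, with multiplicity,
$\chi(X) = \chi(X')$. Taking $X' = -X$, we see that $\chi$ vanishes wherever the
list of eigenvalues is closed under inversion.

One element of $\SU(3)$ is especially useful here. Let
$\omega = \exp(2\pi i/3)$ and $z = \diag(-1,\omega,-\omega^2)$. For a color irrep
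$R$, let $\ell(R)$ be the rational number ${\rm Im}\,\tr_R(z)/\sqrt3$. The traces
of $z$ on the irreps $3,6,8,10$ are $2\omega, 2\omega^2, 3, 1$, so
\[ \ell(3) = 1, \qquad \ell(6) = -1, \qquad \ell(1) = \ell(8) = \ell(10) = 0, \]
and $\ell(R^*) = -\ell(R)$. Here $6 = \Sym^2\C^3$. Summing over the irreducible
summands $(R,L)_h$ of $W$, define
\[ D(w) = \sum \ell(R)\,\tr_L \diag(w,w^{-1}). \]
This is a polynomial in $u = w + w^{-1}$, and it ignores the charges.

\begin{lem} \label{lem:torsion}
If $W$ is viable, $D$ does not vanish at any 24th root of unity $w \ne 1$. In
particular, it does not vanish at $u = 0$, $\pm 1$, $\sqrt2$ or $-2$.
\end{lem}

\emph{Proof.} Suppose $D(w) = 0$, and let $t = (\diag(w,w^{-1}),z)$ in
$\SU(2) \times \SU(3)$. If $j$ is divisible by 2 or 3, then $z^j$ has the
eigenvalue 1, so $t^j$ is conjugate to its inverse. If $j$ is prime to 6, then
$z^j = z^{\pm1}$, and
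\[ \tr_W(t^j) - \tr_W(t^{-j}) = \pm 2i\sqrt3\, D(w^j) = 0 \]
because $w^j$ is a Galois conjugate of $w$. Thus $t$ and $t^{-1}$ have the same
eigenvalues on $W$. But $t$ has no eigenvalue 1 on $\C^5$, so $\chi$ does not
vanish there. \qed

\subsection{SU($N$) at Low Level} \label{sec:level}

Bounding $k_3$ limits the colored part of $W$. It puts no limit on the colorless
part, which may have any number of summands with unknown charges. We shall
control these using the fact that charges are real.

\begin{thm} \label{thm:level}
Let $W$ be viable, of any dimension $N$, with $k_3 \le 3$. Then either $W$ is
\[ \C^5, \qquad \C^5 \oplus \C^5 \qquad \mbox{or} \qquad W_{12} \]
up to duality and trivial summands, or else $k_3 = 3$, the couplings are
standard, and $N \ge 15$.
\end{thm}

\emph{Proof.} Write $k = k_3$. Nontrivial color irreps other than $3$ and
$\bar 3$ have level at least 5, so they do not occur. If some colored summand
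carried weak isospin, $\pm D$ would be $u$, $u \pm 1$ or $u^2 - 1$, contrary to
Lemma \ref{lem:torsion}. So the weights of $W$ are
\[ \sigma_j(a_i + h_jy) \qquad (1 \le i \le 3, \; 1 \le j \le k), \]
with $\sigma_j = \pm1$, together with those of a colorless representation $U$.
The sum $d = \sum \sigma_j$ equals $D$, so it is nonzero, and by duality we may
take it positive. Thus the signs are all $+$, or else $(+,+,-)$.

Set $y = 1$, and put
\[ \mu_r = \frac1d \sum \sigma_jh_j^r, \qquad \nu_r = \frac1k \sum h_j^r, \qquad
\rho = \frac{k_2}{k} . \]
Let $P_r$ be $p_r/d$ for odd $r$ and $p_r/k$ for even $r$. Lemma
\ref{lem:taylor} holds for the $P_r$ after rescaling its constants. By
(\ref{eq:powers}),
\begin{align*}
P_2 &= 2c + Q_2, \\
P_3 &= 3s + 6\mu_1c + Q_3, \\
P_4 &= 2c^2 + 12\nu_1s + 12\nu_2c + Q_4, \\
P_5 &= 5cs + 10\mu_1c^2 + 30\mu_2s + 20\mu_3c + Q_5, \\
P_7 &= 7c^2s + 7\mu_1(2c^3 + 3s^2) + 105\mu_2cs + 70\mu_3c^2 \\
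&\qquad + 105\mu_4s + 42\mu_5c + Q_7,
\end{align*}
where the $Q_r$ are polynomials in $m = 9 - b^2$. The variables $c,s,m$ are
independent, and the coefficient of $m$ in $Q_2$ is $-2\rho$.

\medskip
\emph{Degree five.} The coefficient of $cs$ in (\ref{eq:five}) gives
$\beta = 5/6$. The coefficients of $s$, $c$ and $1$ then give $\alpha = 5\rho$
and
\begin{equation} \label{eq:Q}
\begin{aligned}
Q_2 &= 12\mu_2 - 2\rho m, \\
Q_3 &= 12\mu_3 - 36\mu_1\mu_2 + 6\rho(\mu_1 - 1)m, \\
Q_5 &= \tfrac56 Q_2Q_3 - 40\rho m .
\end{aligned}
\end{equation}
Since $Q_2$ is positive at $b = 3$, where $m = 0$, we have $\mu_2 > 0$.

\medskip
\emph{Degree seven.} Write $7\gamma = -12\tau$. The coefficient of $c^2s$ in
(\ref{eq:seven}) gives $\epsilon = \tau - \delta/2$. Those of $s^2$, $cs$ and
$c^2$ give
\begin{align*}
0 &= -36\tau\mu_1 + 36\delta\nu_1, \\
2(1 - \kappa)m &= -180\tau\mu_2 + 36\delta\nu_2 + 72\delta\mu_1\nu_1
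+ 12\epsilon Q_2, \\
4(1 - \kappa)m &= -120\tau\mu_3 + 72\delta\mu_1\nu_2 + 24\epsilon\mu_1Q_2
+ 4\tau Q_3 .
\end{align*}
Substitute (\ref{eq:Q}) and separate the powers of $m$. We get
$1 - \kappa = -12\rho\epsilon$ and
\begin{align}
\tau\mu_1 &= \delta\nu_1, \label{eq:a} \\
(\tau + 2\delta)\mu_2 &= \delta(\nu_2 + 2\mu_1\nu_1), \label{eq:b} \\
(\mu_1 - 1)(\tau - \delta) &= 0, \label{eq:c} \\
\tau\mu_3 &= \delta\mu_1\nu_2 + 2(\tau - \delta)\mu_1\mu_2 . \label{eq:d}
\end{align}
Lastly, the coefficient of $s$ shows that
\begin{equation} \label{eq:e}
\delta Q_4 = 60\tau\mu_4 - \epsilon Q_2^2 - 4\delta\nu_1Q_3
\qquad \mbox{when } m = 0.
\end{equation}

\medskip
\emph{If $\delta \ne 0$, then $\tau = \delta$ and the $h_j$ are equal.} Suppose
$\tau \ne \delta$. Then $\mu_1 = 1$ and $\nu_1 = \tau/\delta \ne 1$, so the signs
are $(+,+,-)$. Write $h = h_3 = h_1 + h_2 - 1$ and
$\Delta = (h_1 - 1)(h_2 - 1)$. Then
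\begin{align*}
3\nu_1 &= 2h + 1, & 3\nu_2 &= 2h^2 + 1 - 2\Delta, \\
\mu_2 &= 1 - 2\Delta, & \mu_3 &= 1 - 3(h + 1)\Delta ,
\end{align*}
so $h \ne 1$. Equations (\ref{eq:b}) and (\ref{eq:d}) become
\[ 2(h - 1)(h + 2) = -(4h + 12)\Delta = -(6h^2 + h + 9)\Delta . \]
The second equality says $(h - 1)(2h + 1)\Delta = 0$. So $(h,\Delta)$ is $(-2,0)$
or $(-\frac12,\frac9{20})$. At $b = 3$, the squares of the weights of $U$ add up
to $36\mu_2 - 9\nu_2$, which is $9$ or $\frac95$ respectively. But this sum is
at least $2k_2b^2 \ge 18$, a contradiction.

So $\tau = \delta$. Now $\nu_1 = \mu_1$ and $3\mu_2 = \nu_2 + 2\mu_1^2$. If all
the signs are $+$, this says the $h_j$ have variance zero. If they are
$(+,+,-)$, the first equation lets us write $h_1, h_2 = h_3 \pm v$, and the
second becomes $6v^2 = \frac23v^2$. Either way the $h_j$ have a common value
$h$, which is nonzero because $\mu_2 > 0$.

\medskip
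\emph{The colorless part when $\delta \ne 0$.} At $b = 3$, equations
(\ref{eq:Q}) and (\ref{eq:e}) give
\[ Q_2 = 12h^2, \quad Q_3 = -24h^3, \quad Q_4 = 84h^4, \quad Q_5 = -240h^5, \]
that is, $Q_r = 3h^r + (-3h)^r$. This also holds for $r = 1$. So the values
$u_1, u_2, \dots$ of the weights of $U$ at $b = 3$ have the same first five power
sums as the $k$ numbers $-3\sigma_jh$. By Newton's identities, the polynomial
$F(t) = \prod(1 + u_it)$ agrees with $\prod(1 - 3\sigma_jht)$ through degree 5.
In particular its coefficients of $t^4$ and $t^5$ vanish.

All roots of $F$ are real. By Rolle's theorem, a multiple root of any nonzero
derivative of such a polynomial is a root of the polynomial itself. Since
$F(0) = 1$, the fourth derivative of $F$ must be identically zero. Therefore the
nonzero $u_i$ are exactly the $k$ numbers $-3\sigma_jh$.

At $b = 3$ the weights of a weak multiplet are spaced 6 apart and centered at
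its charge. They lie in $\{0, \pm 3h\}$, so each nontrivial multiplet is a
doublet or a triplet of charge zero. Let $\Gamma$ be the sum of the charges of
the doublets. The coefficient of $b^2$ in $Q_3$ is $6\Gamma/d$, and that of
$b^4$ in $Q_5$ is $10\Gamma/d$. So (\ref{eq:Q}) gives
\begin{equation} \label{eq:Gamma}
\Gamma = d\rho(1 - h), \qquad \Gamma(1 - \rho) = 0 .
\end{equation}

If $h = 1$, a nontrivial multiplet must use both values $\pm3$. So the signs are
$(+,+,-)$, and $U$ is $(1,2)_0 \oplus (1,1)_{-3}$ plus trivial summands. This is
$W_{12}$.

If $h \ne 1$, then $\rho = 1$. A weak triplet has level 4, so $U$ contains no
triplet and exactly $k$ doublets. Each doublet uses at least one of the $k$
nonzero values, hence exactly one. So the doublets have charges
$-3\sigma_jh/2$, and the singlets are trivial. Now (\ref{eq:Gamma}) reads
$-3h/2 = 1 - h$, so $h = -2$. Thus, apart from trivial summands, $W$ is a sum of
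$k$ copies of $\C^5$ or $\C^{5*}$, according to the signs. This agrees with the
theorem.

\medskip
\emph{The case $\delta = 0$.} Here (\ref{eq:b}) gives $\tau = 0$, so
$\gamma = \epsilon = 0$ and $P_2 = q$. The couplings are standard, $\rho = 1$ and
$\mu_2 = 4$. So $U$ consists of $k$ doublets and some singlets. If $k = 3$, then
$N \ge 15$ and we are done.

Let $k \le 2$, so that all signs are $+$. If $k = 2$ and $h_1 \ne h_2$, allow $y$
to vary again and choose it with $(h_1 - h_2)y = \pi i$. The colored eigenvalues
are then $\pm\exp(a_i + h_2y)$. They are unchanged when we add $\pi i$ to $a_1$
and subtract it from $a_2$. But this turns the factor $(1 - z_1)(1 - z_2)$ of
$\chi$ into $(1 + z_1)(1 + z_2)$, so for generic $a$ and $b$ the eigenvalue test
fails.

Hence the $h_j$ have a common value $h = \pm2$. At $y = 1$ and $b = 0$, equation
(\ref{eq:Q}) shows that the squares of the weights of $U$ add up to $18k$. If
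$h = 2$, it also shows that their cubes add up to $-162k$, which is impossible
since $162k > (18k)^{3/2}$. So $h = -2$. Equation (\ref{eq:Gamma}) still applies,
and gives $\Gamma = 3k$. The doublets alone therefore contribute at least $18k$
to the sum of squares, with equality only if each has charge 3. So each does,
the singlets are trivial, and $W$ is $k$ copies of $\C^5$ plus trivial summands.
\qed

\subsection{SU($N$) for Small $N$} \label{sec:small}

Is $W_{12}$ the smallest way to avoid $\SU(5)$? Only a few representations of
higher level are small enough to compete, and our two tests dispose of them.

\begin{thm} \label{thm:small}
Up to duality and trivial summands, the viable representations of dimension at
most 12 are exactly $\C^5$, $\C^5 \oplus \C^5$ and $W_{12}$. The second occurs
only with an even number of generations.
\end{thm}

\emph{Proof.} By Theorem \ref{thm:level}, any other viable $W$ has $k_3 \ge 4$.

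Suppose first that no colored summand carries weak isospin. The colored part
then has dimension at most 10, so up to duality it is $6$, $6 + 3$,
$6 + \bar 3$, $8$ or $10$. We have $D = 0$ except for $6$ and $6 + \bar 3$.

Otherwise the colored part is all of $W$, and up to duality it is one of these:
\[
\begin{array}{ll}
\hline
\mbox{Colored part} & D \\
\hline
(3,4) & u^3 - 2u \\
(6,2) & -u \\
(3,3) \mbox{ with } (3,1) \mbox{ or } (\bar 3,1) & u^2 \mbox{ or } u^2 - 2 \\
(3,2) \mbox{ with } (3,2) \mbox{ or } (\bar 3,2) & 2u \mbox{ or } 0 \\
(3,2) \mbox{ with } (6,1) \mbox{ or } (\bar 6,1) & u - 1 \mbox{ or } u + 1 \\
(3,2) \mbox{ with two summands } (3,1) \mbox{ or } (\bar 3,1)
& u + 2, \; u \mbox{ or } u - 2 \\
\hline
\end{array}
\]
Only $u - 2$ survives Lemma \ref{lem:torsion}. So three cases remain.

\medskip
\emph{The case $6$.} Let $\zeta$ be a primitive seventh root of unity. The
eigenvalues of $\diag(\zeta,\zeta^2,\zeta^4)$ on $6$ are the six primitive
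seventh roots of unity, a list closed under inversion. With $y = 0$ and generic
$b$ we have $\chi \ne 0$, so the eigenvalue test fails.

\medskip
\emph{The case $6 + \bar 3$.} Let the charges be $h$ and $h'$, and set $y = 1$.
The color weights of $6$ are $2a_i$ and $-a_i$. So the terms involving color are
$12c$ in $p_2$ and $18s + (30h + 6h')c$ in $p_3$, while the terms of $p_5$
involving $s$ are $150cs + (210h^2 - 30h'^2)s$. Thus $\beta = 25/36$ in
(\ref{eq:five}).

There is exactly one nontrivial weak multiplet, a doublet or triplet, say of
charge $g$. The coefficient of $b^4$ in (\ref{eq:five}) gives
$10k_2^2g = 12\beta k_2^2g$, so $g = 0$. The coefficient of $b^2$ then gives
$2\beta k_2p_3 = \alpha(s + 2c - 8)$, whence $\alpha = 25k_2$ and $h' = 6 - 5h$.
Finally take the coefficient of $s$ at $b = c = 0$, where
$p_2 \ge 6h^2 + 3h'^2$. We get
\[ 225k_2 \le 210h^2 - 30h'^2 - \tfrac{25}{2}(6h^2 + 3h'^2)
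= \tfrac{135}{2}(-23h^2 + 60h - 36). \]
The right side is at most $4860/23 < 225$, a contradiction.

\medskip
\emph{The case $(3,2) + 2(\bar 3,1)$.} Since $p_1 = 0$, the weights at $y = 1$
are $a_i + h \pm b$ and $-(a_i + h \pm v)$ for some $h$ and $v$. With
$K = 2h^2 + b^2 + v^2$ we find
\[ p_2 = 8c + 6K, \quad p_3 = 18h(b^2 - v^2), \quad
p_5 = (b^2 - v^2)(60s + 120hc + 30hK). \]
The coefficient of $s$ in (\ref{eq:five}) gives $\alpha = -60$ and $v^2 = 9$. The
terms free of $c$ and $s$ then give $(30 - 108\beta)hK = -480$. This is
impossible, as $K$ depends on $b$.

\medskip
It remains to see that our three representations are viable. A virtual
representation $V_1 - V_2$ has the same chirality as $V_1 \oplus V_2^*$, so only
the ring generated by the exterior powers of $W$ matters. Trivial summands do
not change this ring. For $W = \C^5$ it contains $S^+$. For
$W = \C^5 \oplus \C^5$ it contains every $2(\C^5)^{(j)}$, and hence a positive
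multiple of $S^+$. Modulo 2, however, its elements are polynomials in the
$z_i^2$, while $z_1$ has coefficient $-1$ in $\chi$. So $n$ must be even.

For $W = W_{12}$ we check the choice $V = 2\Ex^2W \oplus \Sym^2W^*$ made in
\cite{ANR}. Let $\C^4 = (3,1)_1 \oplus (1,1)_{-3}$, and put
\begin{equation} \label{eq:four}
A = \C^4 - \C^{4*} = \prod_{i=1}^3 2\sinh\frac{x_i}{2}.
\end{equation}
Put also $C = \C^4 + \C^{4*}$ and $M = 2\cosh b - 2\cosh 3y$. Then
$A^{(2)} = AC$ and $AM = \chi$, while $W - W^* = A$ and $W + W^* = 3C + 2M$. So
\[ V - V^* = \tfrac12\big(A(3C + 2M) - 3A^{(2)}\big) = \chi . \]
\qed

\subsection{Compatibility for All Representations} \label{sec:compat}

We now return to the square. It implies that any representation of $\GSM$ coming
from $\Spin(10)$ comes from both $\SU(5)$ and $\GPS$. Is every agreement between
these two theories explained in this way?

Taken literally, no. The complexification of $\Ex^4\R^{10}$ has a vector fixed
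by $\SU(5)$, the square of the K\"ahler form. It also has one fixed by $\GPS$,
the volume form of $\R^4$. Deleting a trivial summand thus leaves a
209-dimensional representation of $\GSM$ that extends to both groups. It does
not extend to $\Spin(10)$: it contains the 75-dimensional irrep of $\SU(5)$,
which occurs in no irrep of $\Spin(10)$ of dimension below 210 \cite{Slansky}.
But this example is still a difference of representations of $\Spin(10)$, and
that always happens.

\begin{thm} \label{thm:ring}
A virtual representation of $\GSM$ extends to virtual representations of both
$\SU(5)$ and $\GPS$ if and only if it extends to one of $\Spin(10)$. That is,
inside the representation ring $R(\GSM)$,
\[ \phi^*R(\SU(5)) \; \cap \; \theta^*R(\GPS) \; = \; (\psi\phi)^*R(\Spin(10)). \]
\end{thm}

\emph{Proof.} The right side lies in the left because the square commutes. For
the converse, write $\lambda_i = \Ex^i\C^5$. These generate $R(\SU(5))$, and
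\[ S^+ = 1 + \lambda_2 + \lambda_4, \qquad S^- = 1 + \lambda_1 + \lambda_3 . \]
Put $T = \lambda_1 + \lambda_4$ and $\Pi = \lambda_1\lambda_4$, and let $B$ be
the ring generated by $S^+$, $\chi$, $T$ and $\Pi$. Each $\lambda_i$ lies in
$B + \Z\lambda_1$, and $\lambda_1^2 = T\lambda_1 - \Pi$. Hence
\[ \phi^*R(\SU(5)) = B + B\lambda_1 . \]

The vector representation of $\Spin(10)$ restricts to $T$, and its next two
exterior powers restrict to
\begin{align*}
\Ex^2T &= (\lambda_2 + \lambda_3) + \Pi, \\
\Ex^3T &= (\lambda_2 + \lambda_3) + \lambda_2\lambda_4 + \lambda_1\lambda_3 \\
&= (\lambda_2 + \lambda_3) + (S^+ - 1)T - T^2 + 2\Pi - \chi\lambda_1 ,
\end{align*}
where $\lambda_2 + \lambda_3 = S^+ + S^- - 2 - T$. So $\Pi$ and $\chi\lambda_1$
come from $\Spin(10)$, and with them all of $B + B\chi\lambda_1$.

Now suppose $U = b_0 + b_1\lambda_1$, with $b_0, b_1 \in B$, also comes from
$\GPS$. We must show that $b_1 \in \chi B$. The ring $R(\GPS)$ is generated by
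$\C^4$, $\C^{4*}$ and self-dual representations. So $U - U^*$ is divisible by
$\C^4 - \C^{4*}$, and by (\ref{eq:four}) it vanishes on the hyperplane
$x_1 = 0$. On this hyperplane $S^+ = S^-$, so every element of $B$ equals its
dual, and
\[ 0 = U - U^* = b_1(\lambda_1 - \lambda_4). \]
As $\lambda_1 - \lambda_4$ is not identically zero there, $b_1$ is.

On the same hyperplane the $\lambda_i$ generate the symmetric functions of
$z_2,\dots,z_5$ with product 1, a ring of transcendence degree 3. This ring is
integral over the one generated by $S^+$, $T$ and $\Pi$, so these three are
algebraically independent there. Thus if we write $b_1$ as an integer polynomial
in $S^+$, $\chi$, $T$ and $\Pi$, every term contains $\chi$. \qed

\section{Conclusion} \label{sec:conclusion}

We have seen that the spin groups and $\E_6$ admit only the familiar embeddings.
The unitary groups are more generous, and we have not listed all of theirs. But
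suppose we ask, as Baez and Huerta did, for a theory that extends $\SU(5)$ and
Pati--Salam at once. Then Theorem \ref{thm:ring} applies to $W$, and a little
arithmetic handles every $N$.

For $N \ge 5$ and a virtual representation $V$ of $\SU(N)$, write
\[ \tr_V(X^3) = A_3(V)\,p_3, \qquad \tr_V(X^5) = A_5(V)\,p_5 + A'(V)\,p_2p_3, \]
where for the moment $X$ ranges over all of $\su(N)$. The numbers $A_3$ and $A_5$
are classical higher indices \cite{OP}, and $V$ is anomaly-free when
$A_3(V) = 0$. We claim they are integers, with
\begin{equation} \label{eq:12}
A_5(V) \equiv A_3(V) \pmod{12}.
\end{equation}
For $r = 3$ or 5, $A_r$ is additive and obeys
$A_r(U \otimes V) = A_r(U)\dim V + A_r(V)\dim U$. So it is enough to check the
exterior powers of $\C^N$. Taking the term linear in $p_r$ in
\[ \sum_j t^j\Ex^j\C^N = \exp\sum_{i \ge 1}\frac{(-1)^{i-1}t^i}{i}(\C^N)^{(i)}, \]
we find
\[ A_r(\Ex^j\C^N) = \sum_{i=1}^j (-1)^{i-1}\,i^{r-1}\binom{N}{j - i}. \]
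Since $i^4 - i^2$ is always divisible by 12, this proves (\ref{eq:12}). We can
now give the converse promised in the Introduction.

\begin{thm} \label{thm:main}
Let $(G,f,V)$ be an anomaly-free GUT with $n$ generations, where $n$ is not a
multiple of 12. Suppose $f$ is the derivative of the diagonal of a commutative
square of Lie group homomorphisms
\[
\xymatrix{
\GSM \ar[r]^\phi \ar[d]_\theta & \SU(5) \ar[d]^{\psi'} \\
\GPS \ar[r]^-{\eta'} & G .
}
\]
Then $G$ is $\Spin(10)$ or $\E_6$, and there is an inclusion
$\iota \maps \Spin(10) \to G$ with
\[ \psi'\phi = \iota\psi\phi, \qquad \psi'(\SU(5)) = \iota\psi(\SU(5)), \qquad
\eta'(\GPS) = \iota\eta(\GPS). \]
In particular, the images of $\SU(5)$ and $\GPS$ intersect in $\GSM/\Z_6$ and
generate $\Spin(10)$. On the other hand, for every positive multiple $n$ of 12
there is an anomaly-free GUT with such a square and $G = \SU(16)$.
\end{thm}

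\emph{Proof.} Suppose $G = \SU(N)$. By Theorem \ref{thm:ring}, $W$ is the
restriction of a virtual representation of $\Spin(10)$. As in the proof of
Theorem \ref{thm:spin}, it follows that $W - W^* = \chi J$ for some virtual
representation $J$. By (\ref{eq:chi}), on $\gsm$ we have
\[ p_3 = 0, \qquad p_5 = -60(\dim J)\,e_5, \qquad \tr_V(X^5) = -60n\,e_5 . \]
Hence $n = A_5(V)\dim J$. But $A_3(V) = 0$, so (\ref{eq:12}) makes $n$ a multiple
of 12, contrary to assumption.

By Theorems \ref{thm:spin} and \ref{thm:e6}, then, $G$ is $\Spin(10)$ or $\E_6$,
and after an automorphism $f$ is the usual embedding. We must locate the images
of $\psi'$ and $\eta'$. Under the usual $\SU(5)$,
\[ \so(10)_\C = \su(5)_\C \oplus \C \oplus \lambda_2 \oplus \lambda_3 . \]
In $\E_6$ this $\SU(5)$ commutes with a subgroup $\SU(2)$, and under the two of
them \cite{Slansky},
\[ (\e_6)_\C = \su(5)_\C \oplus \su(2)_\C \oplus \C \oplus \lambda_1 \oplus
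\lambda_4 \oplus \big((\lambda_2 \oplus \lambda_3) \otimes \C^2\big). \]

As a representation of $\gsm$, $\su(5)_\C$ consists of $(\gsm)_\C$, the irrep
$(3,2)_{-5}$ and its dual. These last two occur just once each in $\g_\C$. So the
image of $\psi'$ is the usual $\SU(5)$.

The algebra $\su(4)_\C$ of the Pati--Salam model is generated by a copy of
$(3,1)_4$ and its complex conjugate. Among the pieces above, $(3,1)_4$ occurs
only in $\lambda_3$, and only once there. So in $\so(10)_\C$ it is unique. In
$(\e_6)_\C$ its copies correspond to lines in $\C^2$. The commuting $\SU(2)$
permutes these transitively without disturbing $\SU(5)$. Thus in both cases we
may assume that $\eta'$ maps $\su(4)$ onto the usual $\so(6)$.

The centralizer of this $\so(6)$ is $\so(4)$ in $\so(10)$, and
$\so(4) \oplus \uu(1)$ in $\e_6$, because the remaining summands $S^\pm$ of
$(\e_6)_\C$ have no $\so(6)$-invariant vectors. So $\eta'$ maps
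$\su(2) \oplus \su(2)$ into the usual $\so(4)$. It is injective on the first
summand because $f$ is. If it killed the second, $f(\uu(1))$ would lie in
$\so(6)$, whereas in fact it acts nontrivially on $\R^4$. So the image is all of
$\so(4)$, and $\eta'(\GPS)$ is the usual Pati--Salam subgroup.

Undoing our automorphisms gives $\iota$. The statement about the intersection is
now \cite[Theorem 9]{BH}. The two subgroups generate $\Spin(10)$ because
$\so(4) \oplus \so(6)$ acts irreducibly on its complement $\R^4 \otimes \R^6$ and
does not contain $\su(5)$.

Finally, map the original square into $\SU(16)$ using the half-spinor
representation $W = S^+$, and let
\[ V = 12\,W \oplus \Ex^2W^* . \]
This is anomaly-free, since $A_3(\Ex^2\C^{16}) = 12$. On $\GSM$ the summand
$\Ex^2W^*$ is self-dual, a fact also behind Fonseca's $\SU(19)$ model
\cite{Fonseca}. Indeed,
\[ 2(\Ex^2W - \Ex^2W^*) = \chi\,(S^+ + S^-) - \chi^{(2)} = 0, \]
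because $S^+ + S^- = \prod(1 + z_i)$. So $V$ gives 12 generations, and sums of
copies of $V$ give every positive multiple of 12. \qed

In particular, the theorem applies to the three generations we observe. An
anomaly-free simple GUT for them can avoid $\SU(5)$, though not with a unitary
group smaller than $\SU(12)$. If it extends both the $\SU(5)$ theory and the
Pati--Salam model, then whatever heavy fermions it has, it joins them inside
$\Spin(10)$.

\end{document}
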